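\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\A}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\BB}{{\bf B}}
\newcommand{\D}{{\bf D}}
\newcommand{\tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\begin{center}
{\Large\bf Sharp diamagnetic expansions for perfect quantum gases\\ in arbitrary containers}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract: }
We consider a perfect Bose or Fermi gas in a constant magnetic field, confined to an arbitrary open set $\Lambda$ of finite volume. For all admissible fugacities, the $n$th field derivative of the pressure differs from its bulk value by at most $C^{n+1}(n!)^2\delta(\Lambda)$, where $\delta(\Lambda)$ is an explicit relative capacity of the boundary. Both factors are optimal. A lower bound of order $\delta(\Lambda)$ holds for every container, so the thermodynamic limit is reached if and only if $\delta(\Lambda)\to0$. For cubes of side $L$ the growth $(n!)^2$ is attained near every real field, and complex zeros of the partition function approach that field at the rate $1/L$. We also find the surface correction to all susceptibilities of Lipschitz containers, and extend the thermodynamic limit to singular periodic and random potentials.

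\tableofcontents

\section{Introduction and results.}

The orbital magnetism of a gas of non-interacting, spinless, charged particles is described by the derivatives of its pressure with respect to the cyclotron frequency $\omega$, called generalized susceptibilities. We ask for which containers they approach their bulk values, how fast, and how the answer depends on the order of the derivative.

Briet, Cornean and Louis \cite{BCL1} proved the thermodynamic limit of all these derivatives for cubes of side $L$ and fugacities $|z|<1$, with an error $O(1/L)$. In \cite{BCL2} they reached all admissible fugacities through Vitali's theorem, again for cubes, and without a rate. Periodic potentials were treated in \cite{BCS,Sa}. For random potentials, Briet and Savoie \cite{BS} obtained the pressure, the magnetization and the zero-field susceptibility. Surface corrections were computed by Kunz \cite{Ku} for convex containers and by Macris, Martin and Pul\'e \cite{MMP} with Brownian integrals. Cornean, Fournais, Frank and Helffer \cite{CFFH} proved the two-term expansion of the pressure for planar $C^2$ domains.

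We now fix the notation. A \emph{container} is any non-empty open set $\Lambda\subset\R^3$ of finite volume $|\Lambda|$. Put $\A(\x)=\frac12(-x_2,x_1,0)$. For $\omega\in\R$, let $H_\Lambda(\omega)$ be the Dirichlet realization of $\frac12(-i\nabla-\omega\A)^2$ in $L^2(\Lambda)$, and let $W_\Lambda(\beta,\omega)=e^{-\beta H_\Lambda(\omega)}$. The index $\infty$ refers to the whole space. With $\epsilon=1$ for fermions and $\epsilon=-1$ for bosons, the admissible fugacities and parameters are
\[
\D_\epsilon(\beta,\omega)=\C\setminus\{-\epsilon y:\ y\ge e^{\beta|\omega|/2}\},\qquad
\mathcal D_\epsilon=\{(\beta,\omega,z):\ \beta>0,\ \omega\in\R,\ z\in\D_\epsilon(\beta,\omega)\}.
\]
Write $g_z(s)=\epsilon\ln(1+\epsilon zs)$, with the principal branch. The pressures are
\begin{equation}\label{pressure}
P_\Lambda=\frac{\tr g_z(W_\Lambda(\beta,\omega))}{\beta|\Lambda|},\qquad
P_\infty=\frac{\tr\,[1_\Lambda\, g_z(W_\infty(\beta,\omega))1_\Lambda]}{\beta|\Lambda|}.
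\end{equation}
The second does not depend on $\Lambda$, by invariance under magnetic translations. The susceptibilities are $\chi_\Lambda^{(n)}=\partial_\omega^nP_\Lambda$ and $\chi_\infty^{(n)}=\partial_\omega^nP_\infty$, $n\ge0$.

The container enters our first result through one number,
\begin{equation}\label{delta}
\delta(\Lambda):=\frac1{|\Lambda|}\inf_{u\in H^1_0(\Lambda)}\int_\Lambda\big(|\nabla u|^2+|1-u|^2\big)\,d\x\ \in(0,1].
\end{equation}
If $r_\Lambda(\x)={\rm dist}(\x,\R^3\setminus\Lambda)$, the choice $u=\min(1,r_\Lambda)$ gives
\begin{equation}\label{layer}
\delta(\Lambda)\le2\,|\{\x\in\Lambda:\ r_\Lambda(\x)<1\}|\,/\,|\Lambda|.
\end{equation}

\begin{theorem}\label{main}
The pressures \eqref{pressure} are smooth in $\omega$, and all susceptibilities are analytic in $z$. The following estimates hold with constants independent of the container $\Lambda$.

\noindent{\rm(i)} For each compact subset of $\mathcal D_\epsilon$ there is $C$ such that on this set, for all $n\ge0$,
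\[
|\chi_\infty^{(n)}|\le C^{n+1}(n!)^2,\qquad
|\chi_\Lambda^{(n)}-\chi_\infty^{(n)}|\le C^{n+1}(n!)^2\,\delta(\Lambda).
\]
{\rm(ii)} Fix $\beta$, $\omega$, $n$ and an infinite compact set $K\subset\D_\epsilon(\beta,\omega)$. If $\omega=0$, assume that $n$ is even. Then there is $c>0$ such that
\[
\max_{z\in K}|\chi_\Lambda^{(n)}-\chi_\infty^{(n)}|\ge c\,\delta(\Lambda).
\]
{\rm(iii)} For each $(\beta,\omega,z)\in\mathcal D_\epsilon$ with $z>0$ there is $c>0$ such that $P_\infty-P_\Lambda\ge c\,\delta(\Lambda)$.
\end{theorem}

In the case excluded from (ii), both susceptibilities vanish by symmetry. The theorem shows that for a sequence of containers $\Lambda_j$ the following are equivalent:
\begin{itemize}
\item $\delta(\Lambda_j)\to0$;
\item $P_{\Lambda_j}\to P_\infty$ at one point of $\mathcal D_\epsilon$ with $z>0$;
\item $\chi^{(n)}_{\Lambda_j}\to\chi^{(n)}_\infty$ for every $n$, locally uniformly on $\mathcal D_\epsilon$.
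\end{itemize}
By \eqref{layer}, every van Hove sequence qualifies. So do some others, such as growing cubes from which balls of radius tending to zero are removed around the points of $\Z^3$.

For dilated containers $\Lambda_L=L\Lambda$ we can identify the leading correction. Let $\bb^t$ be the Brownian bridge from $0$ to $0$ of duration $t$, and let $A_t=\int_0^t\A(\bb^t_\tau)\cdot d\bb^t_\tau$ be its L\'evy area.

\begin{theorem}\label{surface}
Let $\Lambda$ be a bounded Lipschitz domain with outer normal ${\bf n}$, and fix $\beta>0$. There is a function $S(\omega,z)$, smooth in $\omega$ and analytic in $z\in\D_\epsilon(\beta,\omega)$, such that for every $n\ge0$, locally uniformly in $(\omega,z)$,
\[
\chi^{(n)}_{\Lambda_L}=\chi^{(n)}_\infty-L^{-1}\partial_\omega^nS+o(L^{-1}),\qquad L\to\infty.
\]
For $|z|<1$ it is given by
\begin{equation}\label{S}
S=\frac1{\beta|\Lambda|}\sum_{k\ge1}\frac{(-\epsilon)^{k-1}z^k}{k\,(2\pi k\beta)^{3/2}}
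\int_{\partial\Lambda}\E\Big[e^{i\omega A_{k\beta}}\max_\tau\,{\bf n}\cdot\bb^{k\beta}_\tau\Big]\,d\sigma.
\end{equation}
The function $\partial_\omega^nS(\omega,\cdot)$ vanishes identically only if $\omega=0$ and $n$ is odd.
\end{theorem}

At finite volume the pressure is analytic in $\omega$ near the real axis \cite[Theorem 1.1]{BCL1}, and the partition function
\[
\Xi_L(\omega,z)=\det\big(1+\epsilon zW_{\Lambda_L}(\beta,\omega)\big)
\]
is entire. One might hope that, at least for $\omega\neq0$, the region of analyticity is uniform in $L$ and that $(n!)^2$ can be replaced by $n!$. Both hopes fail, already for cubes.

\begin{theorem}\label{sharp}
Let $\Lambda\ni0$ be a bounded Lipschitz domain, $\beta>0$ and $\omega_0\ge0$. If $\omega_0>0$, assume that $\Lambda=\Omega\times(-\frac12,\frac12)$ for a planar Lipschitz domain $\Omega$. Let $K\subset\D_\epsilon(\beta,\omega_0)$ be a compact set containing a line segment, and put $J_L=[\omega_0,\omega_0+1/L]$. There are $c,C,\kappa>0$ such that the following holds for all large $L$.

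\noindent{\rm(i)} For $m=2\lfloor\kappa L\rfloor$,
\[
\max_{\omega\in J_L,\ z\in K}|\chi^{(m)}_{\Lambda_L}|\ge c^m(m!)^2.
\]
If $\omega_0>0$, the same bound holds for $\chi^{(m)}_{\Lambda_L}-\chi^{(m)}_\infty$.

\noindent{\rm(ii)} The distance from $\omega_0$ to $\{\omega\in\C:\ \Xi_L(\omega,z)=0\text{ for some }z\in K\}$ lies between $c/L$ and $C/L$.
\end{theorem}

The set $K$ may be any compact interval of physical fugacities. For $\omega_0>0$ the proof detects an exponentially small Aharonov--Bohm oscillation, an effect familiar from the physics of quantum dots \cite{SI}. We do not prove Theorem \ref{sharp} at non-zero field for other shapes, nor for a single prescribed $z$.

\subsection{Fixed density, crystals and disordered media}

Let $\rho_\Lambda=\beta z\partial_zP_\Lambda$. By Cauchy's formula, Theorem \ref{main}(i) gives an error $O(\delta(\Lambda))$ for every mixed derivative in $(\omega,z)$. Since $\partial_z\rho_\infty>0$ at admissible $z>0$, the implicit function theorem gives the same error for every $\omega$-derivative of the pressure at fixed density, once $\delta(\Lambda)$ is small. This applies to every density that $\rho_\infty$ takes at an admissible $z>0$.

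Next, add to the Hamiltonians a real potential $V$ such that $V_-$ is in the Kato class and $V_+$ is locally in the Kato class. The second expression in \eqref{pressure} now depends on $\Lambda$, and we denote it by $\bar P_\Lambda$. Let $E_0\le\inf\sigma(H_\infty(\omega))$ for all $\omega$ in an open interval $J$. The diamagnetic inequality always allows $J=\R$ and $E_0=\inf\sigma(H_\infty(0))$. Put
\[
\delta_*(\Lambda)=\frac1{|\Lambda|}\int_\Lambda e^{-r_\Lambda(\x)}d\x .
\]
This tends to zero along van Hove sequences, and is $O(1/L)$ for dilated Lipschitz domains.

\begin{theorem}\label{potential}
Locally uniformly in $\beta>0$, $\omega\in J$ and $z\in\C\setminus\{-\epsilon y:\ y\ge e^{\beta E_0}\}$, for all containers and all $n\ge0$,
\[
|\partial_\omega^n\bar P_\Lambda|\le C^{n+1}(n!)^2,\qquad
|\partial_\omega^n(P_\Lambda-\bar P_\Lambda)|\le C^{n+1}(n!)^2\,\delta_*(\Lambda).
\]
If $V$ is $\Z^3$-periodic, $\bar P_\Lambda$ may be replaced by $\bar P_{(0,1)^3}$. If $V$ is a $\Z^3$- or $\R^3$-ergodic random field and $E_0$ is non-random, then for fixed parameters the susceptibility $\chi^{(n)}_{(-L/2,L/2)^3}$ converges almost surely to the $n$th derivative of the expectation of $\bar P_{(0,1)^3}$.
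\end{theorem}

Compared with \cite{BS}, this covers all orders at non-zero field as well as at zero field, allows Coulomb singularities, and needs no growth condition on $V_+$.

\medskip
The paper is organized as follows. Section \ref{sec2} estimates the effect of the boundary on the Gibbs semigroup. In Section \ref{sec3} we replace the fugacity series by a Chebyshev expansion, which turns these estimates into bounds on all field derivatives. Theorems \ref{main}, \ref{surface} and \ref{potential} are proved in Section \ref{sec4}, and Theorem \ref{sharp} in Section \ref{sec5}.

\section{Gibbs semigroups and the boundary}\label{sec2}

We work in dimension $d\in\{2,3\}$, since the planar case is needed in Section \ref{sec5}. For $d=2$ we drop the third component of $\A$ and keep all definitions. Positive constants $c,C$ may change from line to line. In this section they never depend on $\Lambda$.

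\subsection{The loop representation}

We use the Feynman--Kac--It\^o formula, which holds in every open set \cite{BHL}. With $\BB$ a standard Brownian motion, it reads
\begin{equation}\label{FKI}
(W_\Lambda(t,\omega)f)(\x)=\E\Big[e^{-i\omega\int_0^t\A(\x+\BB_\tau)\cdot d\BB_\tau}f(\x+\BB_t);\ \x+\BB_{[0,t]}\subset\Lambda\Big].
\end{equation}
Time reversal preserves the law and the range of $\bb^t$, and changes the sign of $A_t$. Thus the diagonal of the kernel of \eqref{FKI} is
\begin{equation}\label{diag}
(2\pi t)^{-d/2}\,\E\big[e^{i\omega A_t};\ \x+\bb^t\subset\Lambda\big].
\end{equation}
L\'evy's formula \cite{Le} states that $\E e^{i\omega A_t}=(\omega t/2)/\sinh(\omega t/2)$ for $|\Im\omega|<2\pi/t$. Hence $A_t/t$ has a density independent of $t$, we have $\E e^{4|A_t|/t}<\infty$, and
\begin{equation}\label{moments}
m!\,(t/2\pi)^m\le\E A_t^m\le2\,m!\,(t/2\pi)^m\qquad(m\text{ even}).
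\end{equation}
The reflection principle, applied to each coordinate, gives
\begin{equation}\label{tail}
\PP\big(\max_\tau|\bb^t_\tau|\ge r\big)\le6e^{-2r^2/(3t)}.
\end{equation}

For a continuous path $\gamma$ starting at $0$, put
\[
v(\gamma)=v_\Lambda(\gamma)=|\{\x\in\Lambda:\ \x+\gamma\not\subset\Lambda\}|.
\]
By \eqref{diag}, as in \cite{MMP}, the boundary correction to the trace is
\begin{equation}\label{R}
R_\Lambda(t,\omega):=\tr[1_\Lambda W_\infty(t,\omega)1_\Lambda]-\tr W_\Lambda(t,\omega)
=(2\pi t)^{-d/2}\,\E\big[v(\bb^t)e^{i\omega A_t}\big].
\end{equation}
The next lemma lets us separate the two factors in this expectation without loss. Its second-moment argument is the classical one of Khas'minskii, often used for the Wiener sausage.

\begin{lemma}\label{sausage}
Let $Q(t)=\E\, v(\BB_{[0,t]})$. With numerical constants,
\begin{gather}
c\min(1,t)\,|\Lambda|\delta(\Lambda)\le Q(t)\le C\max(1,t)\,|\Lambda|\delta(\Lambda),\label{Q}\\
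c\,Q(t)\le\E\, v(\bb^t)\le\big(\E\, v(\bb^t)^2\big)^{1/2}\le C\,Q(t).\label{rev}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mu$ be the spectral measure of $H_\Lambda(0)$ in the vector $1_\Lambda$. By \eqref{FKI} and by minimizing in \eqref{delta},
\[
Q(t)=\int(1-e^{-tE})\,d\mu(E),\qquad|\Lambda|\delta(\Lambda)=\int\frac{2E}{1+2E}\,d\mu(E).
\]
At $t=1$ both integrands are comparable to $\min(1,E)$. Since $Q$ is increasing and concave, \eqref{Q} follows.

Write $v_t=v(\BB_{[0,t]})$. If $\x+\BB$ stays in $\Lambda$ up to time $\tau$ and leaves by time $t$, then the remaining path starts at $\x+\BB_\tau\in\Lambda$ and leaves $\Lambda$. Therefore
\[
0\le v_t-v_\tau\le v\big(\BB_{[\tau,t]}-\BB_\tau\big).
\]
The right side is independent of the past up to time $\tau$, and its mean is at most $Q(t)$. It is also at most the volume of the points of $\Lambda$ with $r_\Lambda\le\max_{[\tau,t]}|\BB-\BB_\tau|$. Hence $t\mapsto v_t$ is continuous. For a partition $0=\tau_0<\dots<\tau_N=t$ with increments $\Delta_j=v_{\tau_j}-v_{\tau_{j-1}}$, we get
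\[
\E v_t^2=\E\sum_j\Delta_j^2+2\,\E\sum_j\Delta_j(v_t-v_{\tau_j})\le\E\sum_j\Delta_j^2+2Q(t)^2 .
\]
The first term tends to zero with the mesh, by dominated convergence. So $\E v_t^2\le2Q(t)^2$.

We record a consequence of the Cauchy--Schwarz inequality. For $X,Y\ge0$,
\begin{equation}\label{PZ}
\E X^2\le M(\E X)^2\ \text{ and }\ \PP(Y<\theta)\le\frac1{4M}
\quad\Longrightarrow\quad\E[XY]\ge\frac\theta2\,\E X .
\end{equation}
The first half of $\bb^t$ has density $Y=2^{d/2}e^{-|\BB_{t/2}|^2/t}$ with respect to Wiener measure, and the law of $Y$ does not depend on $t$. Thus $\E\, v(\bb^t)\ge\E[v_{t/2}Y]\ge c\,Q(t/2)\ge c\,Q(t)/2$. Also, $v(\bb^t)$ is at most the sum of $v$ over the first half and the reversed second half of the loop. These halves have the same law, and $Y\le2^{d/2}$. This gives the upper bound in \eqref{rev}.
\end{proof}

\begin{proposition}\label{heat}
{\rm(i)} The function $R_\Lambda(t,\cdot)$ is analytic for $|\Im\omega|<1/t$, and there
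\[
|R_\Lambda(t,\omega)|\le Ct^{-d/2}(1+t)\,|\Lambda|\delta(\Lambda).
\]
{\rm(ii)} Let $\omega\in\R$ and $n\ge0$, with $n$ even if $\omega=0$. There is $t_0=t_0(n,\omega)>0$ such that for $0<t\le t_0$,
\[
|\partial_\omega^nR_\Lambda(t,\omega)|\ge c(n,\omega,t)\,|\Lambda|\delta(\Lambda),\qquad c(n,\omega,t)>0 .
\]
\end{proposition}

\begin{proof}
Part (i) follows from \eqref{R}, the Cauchy--Schwarz inequality and Lemma \ref{sausage}.

For (ii), write $v=v(\bb^t)$ and $A=A_t$. By \eqref{rev}, the Cauchy--Schwarz inequality, and \eqref{PZ} with $Y=(A/t)^j$,
\[
c_jt^jQ(t)\le\E[vA^j]\le C_jt^jQ(t)\qquad(j\text{ even}).
\]
By time reversal we may replace $e^{i\omega A}$ by $\cos\omega A$ in \eqref{R}. For even $n$,
\[
(2\pi t)^{d/2}|\partial_\omega^nR_\Lambda|=|\E[vA^n\cos\omega A]|\ge\big(c_n-C_{n+2}\omega^2t^2\big)t^nQ(t).
\]
For odd $n$, the inequality $|\sin y-y|\le|y|^3$ gives
\[
(2\pi t)^{d/2}|\partial_\omega^nR_\Lambda|=|\E[vA^n\sin\omega A]|\ge|\omega|\big(c_{n+1}-C_{n+3}\omega^2t^2\big)t^{n+1}Q(t).
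\]
Take $t$ small and use \eqref{Q}.
\end{proof}

\subsection{Functions of the semigroup at real field}

Fix $\beta>0$ and $\omega\in\R$, and suppose that $\sigma(W_\infty(\beta,\omega))\subset[0,s_*]$. The same then holds for $W_\Lambda$. For $g\in C^2[0,s_*]$ with $g(0)=0$, define
\[
R_\Lambda[g](\omega)=\tr[1_\Lambda\, g(W_\infty(\beta,\omega))1_\Lambda]-\tr g(W_\Lambda(\beta,\omega)).
\]
In particular $R_\Lambda[s^k](\omega)=R_\Lambda(k\beta,\omega)$ and $P_\infty-P_\Lambda=R_\Lambda[g_z]/(\beta|\Lambda|)$.

The following is a form of Berezin's inequality \cite{Be}. Its use to pass from heat traces to other spectral functions is in the spirit of the Tauberian arguments of Frank and Larson \cite{FL}.

\begin{lemma}\label{berezin}
There is a positive measure $\nu$ on $[0,s_*]$, of total mass $R_\Lambda(\beta,\omega)$, such that
\[
R_\Lambda[g](\omega)=\int\big(g'(s)+sg''(s)\big)\,d\nu(s)
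\]
for all such $g$. This remains true with a potential as in Theorem \ref{potential}.
\end{lemma}

\begin{proof}
Let $\psi_j$ be an orthonormal basis of eigenfunctions of $H_\Lambda$, with eigenvalues $E_j$. Extended by zero, $\psi_j$ lies in the form domain of $H_\infty$ and has energy $E_j$. Jensen's inequality gives $(\lambda-E_j)_+\le\langle\psi_j,(\lambda-H_\infty)_+\psi_j\rangle$. Summing over $j$,
\[
q(\lambda):=\tr[1_\Lambda(\lambda-H_\infty)_+1_\Lambda]-\tr(\lambda-H_\Lambda)_+\ge0 .
\]
Let $f(E)=g(e^{-\beta E})$ and $e^{-\beta E_*}=s_*$. For $E\ge E_*$ we have $f(E)=\int_{E_*}^\infty(\lambda-E)_+f''(\lambda)\,d\lambda$. Moreover $f''(\lambda)=\beta^2s\,(g'(s)+sg''(s))$ at $s=e^{-\beta\lambda}$. So we may take for $\nu$ the image of $\beta^2e^{-\beta\lambda}q(\lambda)\,d\lambda$. The choice $g(s)=s$ gives its mass and justifies the use of Fubini's theorem.
\end{proof}

\subsection{Bounded containers at complex field}

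Let $B_1$ and $B_2$ denote the trace class and the Hilbert--Schmidt class. The analyticity below is known \cite{BCL1,BCS}; we need the explicit bounds.

\begin{lemma}\label{entire}
Let $\Lambda\subset\R^3$ be bounded and $\alpha=\sup_\Lambda|\A|$. Then $W_\Lambda(t,\cdot)$ has a $B_1$-valued entire extension, and
\[
\|W_\Lambda(t,\omega)\|\le e^{t\alpha^2(\Im\omega)^2},\qquad
\|W_\Lambda(t,\omega)\|_1\le(\pi t)^{-3/2}|\Lambda|\,e^{t\alpha^2(\Im\omega)^2}.
\]
\end{lemma}

\begin{proof}
Define the extension by \eqref{FKI}. The Cauchy--Schwarz inequality and the exponential martingale, stopped on leaving $\Lambda$, give
\[
|(W_\Lambda(t,\omega)f)(\x)|^2\le e^{2t\alpha^2(\Im\omega)^2}\,\E|f(\x+\BB_t)|^2 ,
\]
where $f$ is extended by zero. Integration gives the first bound. Since $\E|f(\x+\BB_t)|^2\le(2\pi t)^{-3/2}\|f\|^2$, we also get $\|W_\Lambda(t,\omega)\|_2^2\le(2\pi t)^{-3/2}|\Lambda|e^{2t\alpha^2(\Im\omega)^2}$. The extension is thus $B_2$-entire. The identity $W_\Lambda(t,\omega)=W_\Lambda(t/2,\omega)^2$ persists by analytic continuation and gives the rest.
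\end{proof}

\section{A polynomial expansion}\label{sec3}

We have two kinds of information on $R_\Lambda[g]$. It is small for every smooth $g$ at real field, and it is analytic in a strip of width of order $1/k$ when $g(s)=s^k$. The next proposition combines them.

\begin{proposition}\label{transfer}
Let $s_*,\eta,\Gamma>0$, $a\ge1$ and $J=(\omega_0-2\eta,\omega_0+2\eta)$. For $\omega\in J$, let $\ell_\omega$ be a linear functional on $\{g\in C^2[0,s_*]:\ g(0)=0\}$. Assume that:
\begin{itemize}
\item[{\rm(A)}] $|\ell_\omega(g)|\le\Gamma\|g\|_{C^2}$ for $\omega\in J$;
\item[{\rm(B)}] for $k\ge1$, the function $\omega\mapsto\ell_\omega(s^k)$ extends analytically to $\{\Re\omega\in J,\ |\Im\omega|<\eta/k\}$, where its modulus is at most $\Gamma a^k$.
\end{itemize}
Then the following holds for real $\omega$ with $|\omega-\omega_0|<\eta$ and all $n\ge0$.

\noindent{\rm(i)} If $g$ is analytic and bounded in a complex neighborhood $U$ of $[0,s_*]$ and $g(0)=0$, then $\ell_\omega(g)$ is smooth in $\omega$, and
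\[
|\partial_\omega^n\ell_\omega(g)|\le\Gamma\,C^{n+1}(n!)^2\sup_U|g|,\qquad C=C(s_*,\eta,a,U).
\]
{\rm(ii)} If $g$ is a polynomial and $g(0)=0$, then
\[
|\partial_\omega^n\ell_\omega(g)|\le\Gamma\,C(n,s_*,\eta,a)\,\|g\|_{C^{2n+6}[0,s_*]}.
\]
\end{proposition}

\begin{proof}
Let $T_N$ be the Chebyshev polynomials, and put
\[
p_N(s)=T_N(2s/s_*-1)-T_N(-1)=\sum_{k=1}^Np_{N,k}s^k .
\]
Markov's inequality gives $\|p_N\|_{C^2[0,s_*]}\le CN^4$. The recurrence for $T_N$ gives $\sum_k|p_{N,k}|a^k\le e^{C_1N}$ for some $C_1>0$.

Fix a real $\omega_1$ with $|\omega_1-\omega_0|<\eta$. By (B), $F_N(\omega)=\ell_\omega(p_N)$ is analytic and bounded by $\Gamma e^{C_1N}$ in the disc $|\omega-\omega_1|<\eta/N$. By (A), it is bounded by $C\Gamma N^4$ on the real diameter.

Let $0<\theta\le\frac12$. In either half-disc, the harmonic measure of the semicircle at a point with $|\omega-\omega_1|\le\theta\eta/N$ is at most $\frac4\pi\arctan\theta\le2\theta$. The two-constants theorem \cite{Ra} gives $|F_N|\le C\Gamma N^4e^{2C_1\theta N}$ at such points. By Cauchy's estimate,
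\begin{equation}\label{FN}
|\partial_\omega^nF_N(\omega_1)|\le C\Gamma N^4e^{2C_1\theta N}\,n!\,\Big(\frac N{\theta\eta}\Big)^n .
\end{equation}

Since $g(0)=0$, the Chebyshev expansion of $g$ can be written as $g=\sum_{N\ge1}c_Np_N$. In case (i), Bernstein's classical bound gives $|c_N|\le2e^{-\sigma N}\sup_U|g|$ with $\sigma=\sigma(s_*,U)>0$. The series converges in $C^2$, so $\ell_\omega(g)=\sum c_NF_N(\omega)$. Fix $\theta$ with $2C_1\theta\le\sigma/2$. By \eqref{FN} we may differentiate term by term, and
\[
\sum_{N\ge1}N^{n+4}e^{-\sigma N/2}\le C^{n+1}n!
\]
proves (i).

For (ii), take $\theta=1/(2N)$. Then \eqref{FN} is at most $C_n\Gamma N^{2n+4}$. The $c_N$ are Fourier coefficients of $\vartheta\mapsto g(s_*(1+\cos\vartheta)/2)$, so $|c_N|\le C_nN^{-2n-6}\|g\|_{C^{2n+6}}$. Summing over $N$ proves (ii).
\end{proof}

\section{Thermodynamic limit of the susceptibilities}\label{sec4}

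\subsection{Proof of Theorem \ref{main}}

{\it Part} (i). The proof works for $d=2$ as well as $d=3$. It suffices to argue near one point $(\beta_0,\omega_0,z_0)\in\mathcal D_\epsilon$. Choose $s_*>e^{-\beta_0|\omega_0|/2}$ such that $1+\epsilon z_0s\notin(-\infty,0]$ for $s\in[0,s_*]$. For nearby parameters, $\sigma(W_\infty(\beta,\omega))\subset[0,s_*]$, and $g_z$ is analytic and uniformly bounded in a fixed neighborhood $U$ of $[0,s_*]$.

Apply Proposition \ref{transfer}(i), with $\eta$ small, to $\ell_\omega(g)=R_\Lambda[g](\omega)$. By Lemma \ref{berezin} and Proposition \ref{heat}(i), both (A) and (B) hold with $a=1$ and $\Gamma=C|\Lambda|\delta(\Lambda)$. Apply it also to $\ell_\omega(g)=\tr[1_\Lambda g(W_\infty)1_\Lambda]$. Here (A) and (B) hold with $\Gamma=C|\Lambda|$, by $|g(s)|\le s\|g'\|_\infty$ and L\'evy's formula. This proves smoothness in $\omega$ and both estimates.

The functionals $g\mapsto\partial_\omega^n\ell_\omega(g)$ are continuous for the supremum norm on $U$. Hence the susceptibilities are analytic in $z$, and near $z=0$
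\begin{equation}\label{series}
\chi_\infty^{(n)}-\chi_\Lambda^{(n)}=\frac1{\beta|\Lambda|}\sum_{k\ge1}\frac{(-\epsilon)^{k-1}z^k}{k}\,\partial_\omega^nR_\Lambda(k\beta,\omega).
\end{equation}

\medskip\noindent{\it Part} (ii). Suppose the claim fails. Then there are containers $\Lambda_j$ such that $(\chi_\infty^{(n)}-\chi_{\Lambda_j}^{(n)})/\delta(\Lambda_j)\to0$ on $K$. These functions of $z$ are locally uniformly bounded by (i). By Vitali's theorem they tend to zero locally uniformly on $\D_\epsilon(\beta,\omega)$. Thus \eqref{series} gives
\begin{equation}\label{zero}
\frac{\partial_\omega^nR_{\Lambda_j}(k\beta,\omega)}{|\Lambda_j|\delta(\Lambda_j)}\to0\qquad\text{for every }k\ge1 .
\end{equation}

We now deduce the same at a short time. Put $M=2n+6$, and choose an integer $N$ such that $t:=(M+1)\beta/N\le t_0(n,\omega)$. Form $R_{\Lambda_j}[g]$ at inverse temperature $\beta/N$, with $s_*=1$, and set
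\[
\mathcal L_j(g)=\frac{\partial_\omega^nR_{\Lambda_j}[g](\omega)}{|\Lambda_j|\delta(\Lambda_j)} .
\]
By Proposition \ref{transfer}(ii), $|\mathcal L_j(g)|\le C\|g\|_{C^M[0,1]}$ for polynomials vanishing at $0$, uniformly in $j$. By \eqref{zero}, $\mathcal L_j(p(s^N))\to0$ for every polynomial $p$ with $p(0)=0$.

The monomial $s^{M+1}$ is a $C^M$ limit of such functions $p(s^N)$. Indeed, cutting it off on a shrinking neighborhood of $0$ approximates it in $C^M$ by smooth functions vanishing near $0$. Each of these has the form $h(s^N)$ with $h$ smooth and $h(0)=0$, and $h$ is a $C^M$ limit of polynomials vanishing at $0$.

It follows that $\mathcal L_j(s^{M+1})\to0$. But $R_{\Lambda_j}[s^{M+1}](\omega)=R_{\Lambda_j}(t,\omega)$, so this contradicts Proposition \ref{heat}(ii).

\medskip\noindent{\it Part} (iii). Lemma \ref{berezin}, with $s_*=e^{-\beta|\omega|/2}$, gives
\[
P_\infty-P_\Lambda=\frac1{\beta|\Lambda|}\int\frac{z\,d\nu(s)}{(1+\epsilon zs)^2}.
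\]
The integrand is bounded for $|z|\le\frac12$. So (ii), with $n=0$ and this disc as $K$, shows that $\nu$ has mass at least $c|\Lambda|\delta(\Lambda)$. For admissible $z>0$ the integrand has a positive lower bound on $[0,s_*]$. \qed

\subsection{Proof of Theorem \ref{surface}}

We first show that for every continuous path $\gamma$ starting at $0$, with compact range,
\begin{equation}\label{erosion}
L^{-2}v_{\Lambda_L}(\gamma)=L\,v_\Lambda(\gamma/L)\longrightarrow\int_{\partial\Lambda}\max_{\y\in\gamma}{\bf n}\cdot\y\,d\sigma .
\end{equation}
Formulas of this type are known in stochastic geometry \cite{KR}, and the proof is short here. The set measured by $v_\Lambda(\gamma/L)$ lies within $O(1/L)$ of the boundary. Use a partition of unity subordinate to charts in which $\Lambda=\{x_3<\psi(\x')\}$, with $\psi$ Lipschitz. In a chart, the set is $\{\psi(\x')-h_L(\x')/L\le x_3<\psi(\x')\}$, where
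\[
h_L(\x')=\max_{\y\in\gamma}\big\{y_3-L[\psi(\x'+\y'/L)-\psi(\x')]\big\}.
\]
The functions $h_L$ are uniformly bounded. By Rademacher's theorem they converge almost everywhere to $(1+|\nabla\psi|^2)^{1/2}\max_{\y\in\gamma}{\bf n}\cdot\y$. Dominated convergence gives \eqref{erosion}.

By \eqref{layer}, $\delta(\Lambda_L)=O(1/L)$. So the variables $L^{-2}v_{\Lambda_L}(\bb^t)$ are bounded in $L^2(\PP)$ by Lemma \ref{sausage}, and we may pass to the limit in \eqref{R}:
\begin{equation}\label{Rlim}
L^{-2}R_{\Lambda_L}(t,\omega)\to(2\pi t)^{-3/2}\int_{\partial\Lambda}\E\Big[e^{i\omega A_t}\max_\tau{\bf n}\cdot\bb^t_\tau\Big]d\sigma .
\end{equation}

By Theorem \ref{main}(i) and Cauchy's formula, all derivatives in $(\omega,z)$ of $L(P_\infty-P_{\Lambda_L})$ are locally uniformly bounded. The family is therefore precompact in $C^\infty$. Every limit point is analytic in $z\in\D_\epsilon(\beta,\omega)$ and has the Taylor series \eqref{S}, by \eqref{series} and \eqref{Rlim}. The limit point is thus unique, which proves the expansion.

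Finally, the limit in \eqref{Rlim} is positive at $\omega=0$. Hence $\delta(\Lambda_L)\ge c/L$ by Proposition \ref{heat}(i), and the last assertion follows from Theorem \ref{main}(ii). \qed

\subsection{Proof of Theorem \ref{potential}}

The expectation in \eqref{diag} now contains the factor $\exp(-\int_0^tV(\x+\bb^t_\tau)d\tau)$ \cite{BHL}. The diagonal heat kernel bound for Kato potentials \cite[Section B.6]{Si} gives
\begin{equation}\label{kato}
\sup_\x\E\exp\Big(4\int_0^tV_-(\x+\bb^t_\tau)\,d\tau\Big)\le Ce^{Ct}.
\end{equation}
By \eqref{tail}, $\PP(\x+\bb^t\not\subset\Lambda)^{1/2}\le Ce^{t}e^{-r_\Lambda(\x)}$. H\"older's inequality with exponents $2,4,4$ then gives, for $|\Im\omega|<1/t$,
\[
|R_\Lambda(t,\omega)|\le Ct^{-3/2}e^{Ct}|\Lambda|\delta_*(\Lambda),\qquad
|\tr[1_XW_\infty(t,\omega)1_X]|\le Ct^{-3/2}e^{Ct}|X| .
\]
Here $X$ is any set of finite positive measure, and the traces are continued analytically through their loop formulas. These bounds give (B) with a constant $a$, and together with Lemma \ref{berezin} they give (A). The proof of Theorem \ref{main}(i) now yields both estimates, the first one with $X$ in place of $\Lambda$.

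The set function $X\mapsto|X|\,\partial_\omega^n\bar P_X$ is additive and bounded by $C^{n+1}(n!)^2|X|$. Magnetic translations show that it is covariant under translations of $V$. The unit lattice cubes contained in $\Lambda$ cover all of $\Lambda$ except for a set of volume at most $e^{\sqrt3}|\Lambda|\delta_*(\Lambda)$. This proves the periodic case.

In the ergodic case, the validity of \eqref{kato} with a given constant is translation invariant, so the constants can be chosen non-random. The multiparameter ergodic theorem applies to the above set function. The uniform bounds allow us to exchange $\partial_\omega^n$ with the expectation. \qed

\section{High orders and complex zeros}\label{sec5}

Throughout this section $m=2\lfloor\kappa L\rfloor$, where $\kappa\in(0,\frac12)$ will be chosen small, and $L$ is large. Constants do not depend on $L$. Once $\kappa$ is fixed, powers of $L$ and factors $e^{CL}$ can be absorbed into $C^m$.

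Call a family $F_L(\omega,z)$ \emph{large on} a compact set $K$ if, for some $c>0$ and all large $L$,
\[
\max_{\omega\in J_L,\ z\in K}|F_L|\ge c^m(m!)^2 .
\]
We use the two-constants theorem \cite{Ra} in the following form. Let $K_1,K_2$ be compact subsets of a domain $D\subset\C$, with $K_1$ containing a segment. Then there are $\alpha\in(0,1)$ and a compact $K_3\subset D$ such that, for every $F$ analytic in $D$,
\begin{equation}\label{two}
\max_{K_2}|F|\le\big(\max_{K_1}|F|\big)^\alpha\big(\max_{K_3}|F|\big)^{1-\alpha}.
\end{equation}
Suppose that $F_L$ is analytic in $z\in D$ and bounded by $C^m(m!)^2$ on each compact subset, uniformly for $\omega\in J_L$. By \eqref{two}, if $F_L$ is large on some compact subset of $D$, it is large on every compact subset containing a segment. We call this \emph{propagation}.

\subsection{The planar gas in a spectral gap}

Let $\omega_0>0$ and $\Omega_L=L\Omega$. Write $W=W_{\Omega_L}(\beta,\omega)$ and $s_j(\omega)=e^{-\beta\omega(j+1/2)}$. For $z\in\C\setminus[1,\infty)$, put
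\[
\Sigma(\omega,z)=\frac\omega{2\pi}\sum_{j\ge0}\ln(1-zs_j(\omega)),\qquad
e_L(\omega,z)=\tr\ln(1-zW)-|\Omega_L|\,\Sigma(\omega,z).
\]
The Landau levels have density $\omega/2\pi$, so $e_L=\beta|\Omega_L|(P_\infty-P_{\Omega_L})$ for the planar Bose gas. The planar version of Theorem \ref{main}(i), together with \eqref{layer}, gives
\begin{equation}\label{eL}
|\partial_\omega^le_L|\le L\,C_0^{l+1}(l!)^2\qquad(l\ge0,\ \omega\in J_L).
\end{equation}
Here $z$ ranges over any compact subset of $\C\setminus[1,\infty)$, on which $C_0$ depends.

\begin{proposition}\label{gap}
If $\kappa$ is small enough, $\partial_\omega^me_L$ is large on some closed disc in $\C\setminus[1,\infty)$.
\end{proposition}

\begin{proof}
{\it Step 1: continuation across the gap.} Let $z_0=e^{\beta\omega_0}$, so that $s_1(\omega_0)<1/z_0<s_0(\omega_0)$. Choose $\phi\ge0$ in $C_0^\infty((s_1(\omega_0),s_0(\omega_0)))$ with $\phi(1/z_0)=1$. Take a small open disc $U$ centered at $z_0$. For $z\in U$, $\omega\in J_L$ and $L$ large, we then have
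\[
\Re(zs_0)>1>|zs_1|,\qquad\phi(s_j)=0\ \ (j\ge0),\qquad|1-zs|^2+\phi(s)\ge c\ \ (0\le s\le1).
\]
Let $U_\pm=U\cap\{\pm\Im z>0\}$. The function
\[
\tilde\Sigma=\frac\omega{2\pi}\Big[\ln(zs_0-1)-i\pi+\sum_{j\ge1}\ln(1-zs_j)\Big]
\]
is analytic in $U$. It equals $\Sigma$ on $U_+$ and $\Sigma-i\omega$ on $U_-$. Hence $\Psi=\det(1-zW)\,e^{-|\Omega_L|\tilde\Sigma}$ is analytic in $U$, and
\begin{equation}\label{AB}
\Psi=e^{e_L}\ \text{ on }U_+,\qquad\Psi=e^{i\omega|\Omega_L|}\,e^{e_L}\ \text{ on }U_- .
\end{equation}

The functions $f_z(s)=\frac12\ln(|1-zs|^2+\phi(s))$, $z\in U$, vanish at $s=0$ and are bounded in $C^2[0,1]$. By Lemma \ref{berezin} and Proposition \ref{heat}(i),
\[
\ln|\det(1-zW)|\le\tr f_z(W)\le|\Omega_L|\frac\omega{2\pi}\sum_{j\ge0}f_z(s_j)+CL=|\Omega_L|\Re\tilde\Sigma+CL .
\]
Thus $|\Psi|\le e^{CL}$ on $J_L\times U$.

\medskip\noindent{\it Step 2: the oscillation survives in $U_+$.} Fix a point $z_-\in U_-$ and a closed disc $K_+\subset U_+$, and let $C_0$ be the constant in \eqref{eL} for $K_+\cup\{z_-\}$. Put $h=\pi/|\Omega_L|$, $N=\lfloor\theta L\rfloor$ and $\omega_j=\omega_0+jh$. Choose $\theta>0$ so small that $Nh\le1/L$ and $LC_0^2Nh\le\frac12$. For a function $F$ of $\omega$, set
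\[
\mathcal I[F]=2^{-N}\sum_{j=0}^N(-1)^j\binom NjF(\omega_j).
\]
At $z_-$, the phase in \eqref{AB} cancels the signs $(-1)^j$. Also $|e_L(\omega_j,z_-)-e_L(\omega_0,z_-)|\le\frac12$ by \eqref{eL}. Therefore
\[
|\mathcal I[\Psi(\cdot,z_-)]|\ge(2-e^{1/2})\,|e^{e_L(\omega_0,z_-)}|\ge\tfrac13e^{-C_0L}.
\]
The function $z\mapsto\mathcal I[\Psi(\cdot,z)]$ is analytic and bounded by $e^{CL}$ in $U$. By \eqref{two} and \eqref{AB}, there is $z_L\in K_+$ such that $f:=e_L(\cdot,z_L)$ satisfies
\begin{equation}\label{osc}
|\mathcal I[e^f]|\ge e^{-C_1L}.
\end{equation}
The constants $\theta$, $C_0$ and $C_1$ do not depend on $\kappa$.

\medskip\noindent{\it Step 3: the Taylor polynomial cannot account for \eqref{osc}.} Let $T$ be the Taylor polynomial of $f$ at $\omega_0$ of degree $m-1$, and let $\rho=1/(2C_0m)$. For complex $\omega$ with $|\omega-\omega_0|\le\rho$, \eqref{eL} gives
\[
|T(\omega)|\le LC_0\sum_{l<m}(C_0m\rho)^l\le2C_0L .
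\]
If $\kappa\le1/(8C_0)$, then $\rho\ge2/L$. Cauchy's estimate then gives $|\partial_\omega^Ne^T|\le e^{2C_0L}N!\,(2/\rho)^N$ on $J_L$. Since $\mathcal I$ is $2^{-N}$ times an $N$th difference with step $h$,
\[
|\mathcal I[e^T]|\le e^{2C_0L}(Nh/\rho)^N\le e^{2C_0L}(4C_0\kappa)^N .
\]
As $N\ge\theta L/2$, this is at most $\frac12e^{-C_1L}$ if $\kappa$ is small enough.

By \eqref{osc}, $|e^f-e^T|\ge\frac12e^{-C_1L}$ at some $\omega_j$. Both $|f|$ and $|T|$ are at most $2C_0L$ there, so Taylor's formula gives
\[
\tfrac12e^{-(C_1+2C_0)L}\le|f(\omega_j)-T(\omega_j)|\le\frac{L^{-m}}{m!}\max_{J_L}|\partial_\omega^mf| .
\]
Since $L^m\ge m!$, the family $\partial_\omega^me_L$ is large on $K_+$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

{\it Part} (i). We have $\D_\epsilon(\beta,\omega_0)\subset\D_\epsilon(\beta,\omega)$ for $\omega\in J_L$. By Theorem \ref{main}(i) and propagation, it suffices to treat $K=\{|z|\le\frac12\}$. On this disc
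\[
\chi^{(m)}_{\Lambda_L}=\frac1{\beta|\Lambda_L|}\sum_{k\ge1}\frac{(-\epsilon)^{k-1}z^k}{k}\,\partial_\omega^m\tr W_{\Lambda_L}(k\beta,\omega).
\]
By Cauchy's estimate, it is enough to find, for each large $L$, some $k\ge1$ and $\omega\in J_L$ with
\begin{equation}\label{goal}
|\partial_\omega^m\tr W_{\Lambda_L}(k\beta,\omega)|\ge k\,2^kc^m(m!)^2 .
\end{equation}

Suppose first that $\omega_0>0$. By Proposition \ref{gap}, \eqref{eL} and propagation, $\partial_\omega^me_L$ is large on $\{|z|\le\frac18\}$. For these $z$, the function $\Sigma$ is analytic and bounded in $|\omega-\omega_0|\le\omega_0/2$. Its $m$th derivative on $J_L$ is therefore at most $C^{m+1}m!$. Consequently $\partial_\omega^m\tr\ln(1-zW_{\Omega_L})$ is large on $\{|z|\le\frac18\}$. Its power series shows that, for some $k\ge1$ and $\omega\in J_L$,
\[
|\partial_\omega^m\tr W_{\Omega_L}(k\beta,\omega)|\ge k\,4^kc^m(m!)^2 .
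\]
By separation of variables,
\[
\tr W_{\Lambda_L}(k\beta,\omega)=\tr W_{\Omega_L}(k\beta,\omega)\sum_{l\ge1}e^{-k\beta\pi^2l^2/(2L^2)} .
\]
The last sum does not depend on $\omega$, and is at least $2^{-k}$ for large $L$. This proves \eqref{goal}.

By L\'evy's formula, $P_\infty$ is also analytic and bounded for $|\omega-\omega_0|\le\omega_0/2$ and $|z|\le\frac12$. So $\chi^{(m)}_{\Lambda_L}-\chi^{(m)}_\infty$ is large on $\{|z|\le\frac12\}$, and by propagation on any $K$ as in the theorem.

Now suppose that $\omega_0=0$. Take $\omega=0$, $k=m$ and $t=m\beta$, and let $\Lambda$ contain the ball of radius $2\varrho$ about the origin. For $|\x|<\varrho L$, the bounds \eqref{moments} and \eqref{tail} and the Cauchy--Schwarz inequality give
\begin{align*}
\E[A_t^m;\ \x+\bb^t\subset\Lambda_L]&\ge\E A_t^m-(\E A_t^{2m})^{1/2}\,\PP\big(\max|\bb^t|\ge\varrho L\big)^{1/2}\\
&\ge m!\,(t/2\pi)^m\big(1-C\,2^me^{-\varrho^2L^2/(3t)}\big).
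\end{align*}
The last factor exceeds $\frac12$ if $\kappa$ is small and $L$ is large. For all other $\x$ the left side is non-negative, because $m$ is even. Differentiating \eqref{diag} and integrating over $\x$ gives \eqref{goal}, since $t^m\ge\beta^mm!$.

\medskip\noindent{\it Part} (ii). By Lemma \ref{entire}, $\|W_{\Lambda_L}(\beta,\omega)\|\le C$ for $|\omega-\omega_0|\le1/L$. Schwarz's lemma gives, in this disc,
\[
\|W_{\Lambda_L}(\beta,\omega)-W_{\Lambda_L}(\beta,\omega_0)\|\le CL|\omega-\omega_0| .
\]
By the spectral theorem, $(1+\epsilon zW_{\Lambda_L}(\beta,\omega_0))^{-1}$ is bounded uniformly in $L$ and $z\in K$. A Neumann series shows that $\Xi_L\neq0$ for $|\omega-\omega_0|<c/L$ and $z\in K$.

Conversely, fix $R\ge4$. Suppose that, for arbitrarily large $L$, $\Xi_L$ has no zero with $|\omega-\omega_0|<R/L$ and $z\in K$. For $z\in K$, the function $\epsilon P_{\Lambda_L}$ then extends from $J_L$ to this disc as a branch of $(\beta|\Lambda_L|)^{-1}\ln\Xi_L$.

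We have $\ln|\Xi_L|\le|z|\,\|W_{\Lambda_L}\|_1$. By Lemma \ref{entire}, the real part of the extension is at most a constant $C_R$ independent of $L$. Its value at $\omega_0$ is bounded by Theorem \ref{main}(i). The Borel--Carath\'eodory inequality bounds its modulus by $C_R'$ for $|\omega-\omega_0|\le R/(2L)$. Cauchy's estimate then gives
\[
\max_{\omega\in J_L,\ z\in K}|\chi^{(m)}_{\Lambda_L}|\le C_R'\,m!\,(4L/R)^m .
\]
Compare this with (i), use $m!\ge(m/e)^m$, take $m$th roots and let $L\to\infty$. We obtain $R\le2e/(c\kappa)$. Any fixed larger $R$ therefore gives the required upper bound for all large $L$. \qed

\end{document}
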